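\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{PROPOSITION}
\newtheorem{assumption}{ASSUMPTION}
\newtheorem{define}{DEFINITION}
\newtheorem{example}{EXAMPLE}
\newtheorem{lemma}{LEMMA}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fin}{\qquad$\blacksquare$}

\begin{document}

\begin{center}
{\Large\bfseries Global Identification of Demand with Endogenous Product Entry for Any Number of Firms and Market Types\par}
\vspace{0.6em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Aguirregabiria, Iaria, and Sokullu correct demand estimates for endogenous entry by recovering finitely many latent market types from firms' entry decisions. Their identification result is local, and the number of firms it needs grows with the number of types. We remove both limits by letting the types describe the distribution of the demand shocks, and not only their mean. With relevant instruments and generic shock distributions, demand is globally identified for any number of firms and any unknown finite number of types, without specifying entry payoffs or conduct. Under Bertrand--Nash pricing with a nonrandom price coefficient, explicit conditions replace genericity. Two firms suffice to recover the types themselves, and one does not. For an unrestricted latent state, identification fails in general, even with countably many types. We restore it in the Bertrand--Nash model under overlap and thin tails, without normality or index restrictions.

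\medskip
\noindent\textbf{Keywords:} Demand estimation; Product entry; Selection bias; Finite mixtures.

\noindent\textbf{JEL codes:} C14, C34, C57, L13.
\end{abstract}

\section{Introduction}

A product is observed only where its seller chose to offer it, and that choice may rest on demand information that the researcher lacks. In an oligopoly the choice also responds to information about rivals, so the resulting selection bias need not be a function of the probability of entry. Aguirregabiria, Iaria, and Sokullu (2026, henceforth AIS) show that the bias is a mixture of latent propensity scores, which are entry probabilities conditional on a latent market state. Their main result (Proposition 4 there) identifies demand when $L$ latent market types reproduce this mixture exactly. It requires no model of entry payoffs or pricing.

That result has two limits. It is local, resting on the rank of a Jacobian. It also begins by recovering the types from the entry decisions of the $J$ firms. AIS justify this step generically when $J\geq2\lceil\log_2L\rceil+1$ (Allman, Matias, and Rhodes, 2009) and the type probabilities are distinct. The bound allows four types with six firms and only one in a duopoly. Sharper results on binary tensors (Bocci, Chiantini, and Ottaviani, 2014) improve the constant. They cannot stop $J$ from growing with $L$, because at given covariates $2^J-1$ entry probabilities must determine $JL$ scores.

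In this paper, we establish global identification for every $J\geq1$ and every finite $L$, which need not be known or bounded. We reverse the order of the two steps and identify demand first. At the true parameter, the distribution of the demand residual given covariates and entry decisions is a mixture of $L$ fixed distributions. These conditional distributions therefore span a space of dimension at most $L$. We prove that at every other parameter value they span a space of infinite dimension. This holds for generic shock distributions under general pricing and relevant instruments (Proposition~\ref{p:generic}), and under explicit conditions in a Bertrand--Nash model (Proposition~\ref{p:bertrand}). Once demand is known, two firms suffice to recover any number of types and the selection-bias functions (Proposition~\ref{p:types}). This number of firms is optimal.

One would most like to dispense with finite types altogether. We show that this is impossible in general, already with countably many types (Proposition~\ref{p:failure}). We then give a result for an arbitrary latent state. In the Bertrand--Nash model, demand is globally identified if entry satisfies an overlap condition and the demand shocks have thin lower tails (Proposition~\ref{p:tails}). Neither condition can be dropped. The corresponding result of AIS (their Proposition 5) requires the latent state to equal the demand shocks, to be normal, and to enter through linear indexes.

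Our finite-type assumption is stronger than that of AIS in one respect. Their types need only reproduce the entry distribution and the mean of the selected demand shock, while ours also reproduce its distribution. Both assumptions hold when the latent state is finite. Proposition~\ref{p:failure} shows that the mean version alone does not identify demand for all $J$ and $L$.

Our approach draws on three strands of literature. The first concerns demand with selective entry. Ciliberto, Murry, and Tamer (2021) and Li et al.\ (2022) estimate entry, pricing, and demand jointly, whereas we follow AIS in leaving the supply side out of the estimating conditions. The second concerns finite mixtures. The finite-dimensional span implied by varying weights and fixed components is familiar from Henry, Kitamura, and Salani\'e (2014), who show that the components are then only partially identified. Kitamura and Laage (2018) identify mixtures of regressions from the way covariates shift their components. Aguirregabiria and Mira (2019) recover latent types from the actions of three or more players, and our use of an outcome as a measurement of the type is in the spirit of Hu (2008). The third concerns selection models. Kim (2026) treats multi-index selection by restricting the control function. The idea behind Proposition~\ref{p:tails}, that thin outcome tails can reveal a location shift despite selection, is due to D'Haultf{\oe}uille and Maurel (2013). They require selection to become independent of the covariates in the tail. We require only a lower bound on its probability, and we allow endogenous prices.

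Section~\ref{s:model} presents the model, Section~\ref{s:selection} describes the selection problem, Section~\ref{s:id} gives the identification and estimation results, and Section~\ref{s:end} concludes. Proofs are in the Appendix.

\section{Model}\label{s:model}

We use the model of AIS and omit the market subscript. There are $J\geq1$ single-product firms. In each market, the researcher observes exogenous variables $x$, the entry configuration $a\in\{0,1\}^J$, and the prices and shares $(p,s)$ of the active products. We call $z=(x,a)$ the market's \emph{cell}.

\subsection{Demand}

Shares follow the model of Berry, Levinsohn, and Pakes (1995):
\begin{equation}\label{e:shares}
s_j=\int\frac{a_j\,e^{\delta_j+(p_j,x_j^{D\prime})\Omega_\sigma\upsilon}}
{1+\sum_k a_k\,e^{\delta_k+(p_k,x_k^{D\prime})\Omega_\sigma\upsilon}}\,dF_\upsilon(\upsilon),
\qquad \delta_j=\alpha p_j+x_j^{D\prime}\beta+\xi_j .
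\end{equation}
Here $x_j^D$ is a subvector of $x$, $F_\upsilon$ is a known distribution with mean zero, and $\Omega_\sigma$ is a known, continuously differentiable function of $\sigma$. The parameter $\theta=(\alpha,\beta,\sigma)$ lies in a locally compact set $\Theta\subset\R^{d}$, and its true value is $\theta_0$. We absorb the intercept into $\xi_j$. When means exist, the intercept is thus $\E\xi_j$, and the selection-bias function is $\lambda_j(x)=\E(\xi_j\mid x,a_j=1)-\E\xi_j$.

Given prices, characteristics, and $\sigma$, equation \eqref{e:shares} is a bijection from the mean utilities of the active products to the positive share vectors with sum below one (Berry, 1994; AIS, Proposition 1). For every $\theta$ and every active $j$, the data therefore determine the \emph{residual}
\[
e_j(\theta)=d_j^{-1}(s,\sigma)-\alpha p_j-x_j^{D\prime}\beta ,
\]
where $d_j^{-1}$ is the inverse demand. It is continuous in $\theta$. Except for Propositions~\ref{p:bertrand} and~\ref{p:tails}, our results use only this inversion, so they also cover a random intercept and the nested logit.

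\subsection{Price competition}

Let $u=(\xi,\omega)$, where $\omega$ is a finite vector of cost unobservables. Prices follow a rule $p=\mathsf p(x,a,u)$ that the researcher does not know. Bertrand--Nash pricing is one such rule. Under the true rule and the true demand parameter, the residual is a function $e_j(\theta,z,u)$ of the cell and the shocks, with $e_j(\theta_0,z,u)=\xi_j$.

\subsection{Market-entry game}

Firms commonly know $x$ and a latent state $\kappa$, and each has a private fixed-cost shock. We use only the following consequence of Assumption 1 in AIS.

\begin{assumption}\label{a:entry}
The pair $(\kappa,u)$ is independent of $x$. Conditional on $(x,\kappa,u)$, the decisions $a_1,\dots,a_J$ are independent, and $a_j=1$ with probability $P_j(x,\kappa)$.\fin
\end{assumption}

The functions $P_j$ are the latent propensity scores. They are unrestricted when fixed costs are. Indeed, any scores form an equilibrium if firm $j$'s fixed cost equals its expected variable profit, minus $P_j(x,\kappa)$, plus a private shock uniform on $(0,1)$.

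A \emph{structure} consists of a demand parameter, a distribution of $(\kappa,u)$, scores, and a pricing rule, subject to Assumption~\ref{a:entry}. It \emph{rationalizes} the data if it generates the observed distribution of $(x,a,p,s)$. Conditions that we place on the true pricing rule are never imposed on competing structures.

\begin{assumption}[Finitely many types]\label{a:finite}
The state $\kappa$ takes values $\ell=1,\dots,L$ with probabilities $f_\ell>0$.\fin
\end{assumption}

We write $P_{j\ell}(x)=P_j(x,\ell)$, and we let $F_\ell$ and $G_{j\ell}$ be the distributions of $u$ and $\xi_j$ in type $\ell$. The assumption covers a continuous state whose scores are constant on the classes of a finite partition, since the state can be replaced by its class.

\section{Structure of the selection problem}\label{s:selection}

\subsection{Residual rank}

\begin{define}
The \emph{residual rank} $R_j(\theta)\in\{0,1,\dots,\infty\}$ is the dimension of the linear span of the measures $\Pr(z\in C,\ e_j(\theta)\in\cdot\,)$, as $C$ ranges over Borel sets of cells with $a_j=1$.\fin
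\end{define}

The residual rank is a feature of the data. The next proposition is the distributional counterpart of the mixture representation of AIS.

\begin{prop}\label{p:rank}
\begin{itemize}
\item[a.] $R_j(\theta)\leq N$ if and only if some space of finite signed measures, of dimension at most $N$, contains the distribution of $e_j(\theta)$ given $z$ for almost every $z$ with $a_j=1$.
\item[b.] Under Assumptions~\ref{a:entry} and~\ref{a:finite}, the distribution of $u$ given $z$ is $\sum_\ell\pi_\ell(z)F_\ell$, where
\[
\pi_\ell(z)\propto f_\ell\prod_kP_{k\ell}(x)^{a_k}[1-P_{k\ell}(x)]^{1-a_k}.
\]
If a structure with parameter $\theta$ and $L'$ types rationalizes the data, then $R_j(\theta)\leq L'$ for every $j$.\fin
\end{itemize}
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:rank}.

\subsection{Failure of identification with an unrestricted latent state}

Some restriction on the latent state or on the shocks is unavoidable. To state this precisely, fix a configuration $a^*\neq0$.

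\begin{define}
A structure has \emph{overlap} if, for almost every $x$, there is $\epsilon(x)>0$ such that $\Pr(a=a^*\mid x,u)\geq\epsilon(x)$ almost surely. It has \emph{thin tails} if $\E e^{-t\xi_j}<\infty$ for all $t>0$ and all $j$.\fin
\end{define}

\begin{prop}\label{p:failure}
Let $J\geq1$ be arbitrary. Suppose that the true structure has one type, with entry probabilities $\overline P_j(x)>0$ that are bounded away from one. Suppose also that the $x_j^D$ are bounded, that the $\xi_j$ are i.i.d.\ and independent of $\omega$, and that prices depend on $\xi$ only through the active products. For every $\beta$ close enough to $\beta_0$, the data are rationalized by the following structures with parameter $(\alpha_0,\beta,\sigma_0)$.
\begin{itemize}
\item[a.] If $\xi_j$ is logistic: a structure with countably many types, overlap, and logistic demand shocks of the same scale.
\item[b.] If $\xi_j$ is logistic: a structure in which a partition of the latent states into $2^J$ classes reproduces the entry distribution and the selection-bias functions, as in the two equalities of Assumption 2 in AIS.
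\item[c.] If $\xi_j$ is normal: a structure in which $\kappa$ is the vector of demand shocks and is normal.
\end{itemize}
If prices are bounded functions of $x$ alone, the same holds for every $(\alpha,\beta)$ close enough to $(\alpha_0,\beta_0)$.\fin
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:failure}.

\medskip
When $\alpha=\alpha_0$, these structures leave marginal costs and the pricing game unchanged. Imposing Bertrand--Nash pricing therefore does not eliminate them.

\section{Identification and estimation}\label{s:id}

\subsection{Demand parameters with finitely many types}

Let $u$ range over an open set $\mathcal U$. For each $j$, fix a set $Z_j$ of cells with $a_j=1$. These sets will be required to lie in the support of $z$.

\begin{assumption}[Regularity]\label{a:regular}
For every $j$, and for cells with $a_j=1$:
\begin{itemize}
\item[a.] The function $e_j(\theta,z,u)$ is continuous. For no $(\theta,z)$ is it constant in $u$ on a nonempty open set.
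\item[b.] There is a measurable function $\Gamma(u)\geq1$ such that, for each $z$ and each compact $\Theta_1\subset\Theta$, some constant $C$ gives
$|e_j(\theta,z,u)-e_j(\theta',z,u)|\leq C\,\Gamma(u)\|\theta-\theta'\|$ on $\Theta_1$.\fin
\end{itemize}
\end{assumption}

The second half of part (a) holds whenever the shocks can move prices and shares in every direction, that is, whenever $u\mapsto(p,s)$ is an open map. Part (b) serves to state a moment condition. If $\Theta$ is compact and convex and $x$ ranges over a compact set, one can take $\Gamma=1+\sup_{j,\theta,z}\|\partial e_j/\partial\theta\|$.

We measure the relevance of the instruments by
\[
n_j(\theta)=\sup_{u\in\mathcal U}\ \#\{e_j(\theta,z,u):z\in Z_j\}.
\]
This counts the values that the residual takes when the cell changes and the shocks stay fixed. At the true parameter it is at most one.

\begin{assumption}[Relevance]\label{a:relevant}
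For every $\theta\neq\theta_0$, there is a $j$ with $n_j(\theta)=\infty$.\fin
\end{assumption}

By continuity, it suffices that $e_j(\theta,\cdot,u)$ be nonconstant on a connected subset of $Z_j$ for one $u$. With continuous instruments, the assumption thus asks only that a wrong parameter could be detected by an experiment that varied them within a single market.

\begin{example}[Nested logit]
With within-nest share $s_{j|g}$,
\[
e_j(\theta)-\xi_j=(\alpha_0-\alpha)p_j+x_j^{D\prime}(\beta_0-\beta)+(\sigma_0-\sigma)\ln s_{j|g}.
\]
Assumption~\ref{a:relevant} holds if, for some $j$ and $u$, the components of $(1,p_j,x_j^D,\ln s_{j|g})$ are linearly independent functions on a connected subset of $Z_j$.\fin
\end{example}

Our notion of genericity is a version of prevalence (Hunt, Sauer, and Yorke, 1992). Take any distributions $F_1^0,\dots,F_L^0$ and $B_1,B_2,\dots$ on $\mathcal U$ under which $\Gamma$ is integrable, such that every point mass is a weak limit of $B_m$'s. Take any $\epsilon_m>0$ with $\sum_m\epsilon_m\int\Gamma\,dB_m<\infty$, and set
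\begin{equation}\label{e:perturb}
F_\ell\ \propto\ F_\ell^0+\sum_{m\geq1}q_{\ell m}B_m,
\qquad q_{\ell m}\ \text{independent and uniform on }[0,\epsilon_m].
\end{equation}
A property holds for \emph{generic} $(F_1,\dots,F_L)$ if it has probability one for every such choice. The $B_m$ may be smooth densities and the $\epsilon_m$ may decay arbitrarily fast. The perturbation can therefore be as small and as smooth as one wishes.

\begin{prop}\label{p:generic}
Let $J\geq1$ and $L\geq1$ be arbitrary. Fix $\theta_0$ and a pricing rule satisfying Assumption~\ref{a:regular}. For generic $(F_1,\dots,F_L)$, the following statements hold simultaneously for all type probabilities and scores under which every $Z_j$ lies in the support of $z$.
\begin{itemize}
\item[a.] $R_j(\theta)\geq n_j(\theta)$ for every $j$ and every $\theta\in\Theta$.
\item[b.] $G_{j1},\dots,G_{jL}$ are linearly independent for every $j$ with $Z_j\neq\emptyset$.
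\end{itemize}
Hence, under Assumption~\ref{a:relevant}, every structure with finitely many types that rationalizes the data has parameter $\theta_0$. Among structures with at most $\bar L$ types, it suffices that $\max_jn_j(\theta)\geq\bar L+1$ for every $\theta\neq\theta_0$.\fin
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:generic}.

\medskip
The exceptional set does not depend on the scores. This matters because equilibrium entry probabilities change when the shock distributions do. Note also that cells include the rivals' decisions, so rival entry can serve as an instrument. In the logit model, $\alpha$ is generically identified at a single value of $x$ if, for some $u$, a firm charges more than $\bar L$ different prices across the observed configurations. The next two examples show that neither the count nor the genericity can be improved.

\begin{example}[$\bar L$ values do not suffice]
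Let $J=1$, and let $x$ take values $x^1,\dots,x^{\bar L}$ with $\sum_i\overline P_1(x^i)\leq1$. Fix any $\theta$. Give type $i$ a probability $f_i\geq\overline P_1(x^i)$, and let it enter only at $x^i$, with probability $\overline P_1(x^i)/f_i$. In that type, let $(\xi_1,p_1)$ have the observed distribution of $(e_1(\theta),p_1)$ at $x^i$. This structure rationalizes the data.\fin
\end{example}

\begin{example}[Exceptional distributions exist]
Consider a logit monopolist with no demand characteristics, an instrument $x$ uniform on $(0,1)$, $\xi\sim N(0,1)$, and entry probability $1/2$ independently of $(x,\xi)$. Let $T_x$ be the increasing map that carries $N(0,1)$ to $(1-x)N(0,1)+xN(1,1)$, and let $p=T_x(\xi)-\xi$. The price increases strictly in $x$, and Assumptions~\ref{a:regular} and~\ref{a:relevant} hold. At $\alpha=\alpha_0-1$ the residual is $T_x(\xi)$. This value of $\alpha$ is rationalized by two equally likely types with demand shocks $N(0,1)$ and $N(1,1)$ and scores $1-x$ and $x$.\fin
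\end{example}

\subsubsection{Bertrand--Nash pricing}

More can be said when the true prices come from a standard pricing game.

\begin{assumption}[Bertrand--Nash model]\label{a:bertrand}
\begin{itemize}
\item[a.] On $\Theta$, $\alpha<0$ and price has no random coefficient, so that the random part of utility is $x_j^{D\prime}\Omega_\sigma\upsilon$. The function $K_\sigma(y)=\ln\E\exp(y'\Omega_\sigma\upsilon)$ is finite everywhere, and distinct values of $\sigma$ give distinct functions.
\item[b.] The true prices satisfy the Bertrand--Nash first-order conditions with marginal costs $mc_j=c_j(x_j^D)+\gamma_jw_j+\omega_j$. Here $w_j$ is a component of $x$, $\gamma_j\neq0$, and $c_j$ is continuous.
\item[c.] The vector $(x_j^D,w_j)_{j\leq J}$ has a density, which is positive on some open box.\fin
\end{itemize}
\end{assumption}

\begin{prop}\label{p:bertrand}
Let Assumptions~\ref{a:entry}, \ref{a:finite}, and~\ref{a:bertrand} hold, and let $F_\upsilon$ have a log-concave density. Suppose that firm 1 is the only entrant with positive probability and that $G_{11},\dots,G_{1L}$ are linearly independent. Then $R_1(\theta)=\infty$ for every $\theta\neq\theta_0$. Hence every structure with finitely many types that rationalizes the data has parameter $\theta_0$.\fin
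\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:bertrand}.

\medskip
There is no exceptional set here. The shocks need no moments, density, or tail condition, and the regressors may have arbitrarily small support. Normal random coefficients are allowed, and normal distributions $G_{1\ell}$ are linearly independent as soon as they are distinct. By Proposition~\ref{p:failure}(a), ``finitely many'' cannot be replaced by ``countably many.''

\subsection{Latent types and selection-bias functions}

Once $\theta_0$ is known, the demand shock of every entrant is observed. It can then take the place of the additional firms that AIS need.

\begin{prop}\label{p:types}
Let Assumptions~\ref{a:entry} and~\ref{a:finite} hold with $J\geq2$. Suppose that:
\begin{itemize}
\item[a.] For $j=1,2$, the distributions $G_{j1},\dots,G_{jL}$ are linearly independent.
\item[b.] The scores $P_{1\ell}$ are positive. For every $k\geq2$, the $L^2$ functions $P_{1\ell}P_{km}$, $1\leq\ell,m\leq L$, satisfy no nontrivial linear relation almost surely in $x$.
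\end{itemize}
Then every structure with parameter $\theta_0$ and at most $L$ types that rationalizes the data has exactly $L$ types. After one relabeling, it has the true $f_\ell$, $P_{j\ell}$, and $G_{j\ell}$ for all $j$ and $\ell$. In particular, the intercepts and the functions $\lambda_j$ are identified.\fin
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:types}.

\medskip
Condition (a) is generic by Proposition~\ref{p:generic}. Condition (b) is generic in the specification that AIS estimate, $P_{j\ell}(x)=\Lambda(b(x)'\tau_{j\ell})$ with $\Lambda$ the logistic distribution function, provided that $b(x)$ is bounded and contains a regressor $b_1$ with a density. To see this, note that the Gram determinant of the products is analytic in the coefficients. It is nonzero at $P_{1\ell}=\Lambda(\ell b_1)$ and $P_{km}=\Lambda(mLb_1)$, because these products are analytic in $b_1$ and decay at the distinct rates $\ell+mL$ as $b_1\to-\infty$. It is therefore nonzero for almost all coefficients. The type probabilities need not be distinct.

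One firm does not suffice when $L\geq2$ and the scores are bounded away from one. Replacing $f_\ell$ by a nearby $f'_\ell$ and $P_{1\ell}$ by $P_{1\ell}f_\ell/f'_\ell$ then leaves the data unchanged. A suitable such change moves the intercept whenever the type means differ.

\subsection{Demand parameters with an unrestricted latent state}

We now drop Assumption~\ref{a:finite}. The latent state may have any dimension and distribution. It may contain the demand and cost shocks, noisy signals of them, and an equilibrium-selection device.

\begin{prop}\label{p:tails}
Let Assumptions~\ref{a:entry} and~\ref{a:bertrand} hold. Suppose that the true structure has overlap and nonnegative marginal costs. Suppose also that, for some $\bar\omega$, we have $\Pr(\max_j\xi_j\leq t,\ \|\omega\|\leq\bar\omega)>0$ for all $t\in\R$. Then every structure with overlap and thin tails that rationalizes the data has parameter $\theta_0$.\fin
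\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:tails}.

\medskip
Since variable profits are nonnegative, a firm enters whenever its fixed cost is negative. Overlap therefore holds for $a^*=(1,\dots,1)$ if each fixed cost is a logistic private shock plus a component that is bounded above in $\kappa$. Normal demand shocks have thin tails. Proposition~\ref{p:failure}(c) shows that overlap cannot be dropped even in the normal case. Proposition~\ref{p:failure}(a) shows that thin tails cannot be weakened to exponential moments up to any fixed order, since the logistic scale is arbitrary.

\subsection{Estimation}

With finitely many types, the rank condition yields an estimator that needs no first step. Let $C_1,C_2,\dots$ be a countable algebra generating the Borel sets of cells. Let $\phi_1,\phi_2,\dots$ enumerate the functions $y\mapsto\cos(ty)$ and $y\mapsto\sin(ty)$ with $t$ rational. Define the Hilbert--Schmidt matrix
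\[
M_j(\theta)_{ik}=2^{-i-k}\,\E\big[a_j\,\mathbf 1\{z\in C_i\}\,\phi_k(e_j(\theta))\big],
\]
and let $\widehat M_j(\theta)$ be its sample analog. Given a bound $\bar L\geq L$, let $\widehat\theta$ minimize the sum over $j$ of the $(\bar L+1)$-th largest singular value of $\widehat M_j(\theta)$.

\begin{prop}\label{p:estimator}
Let Assumptions~\ref{a:entry} and~\ref{a:finite} hold, with i.i.d.\ markets and $\Theta$ compact. Suppose that $\max_jR_j(\theta)>\bar L$ for all $\theta\neq\theta_0$, as in Propositions~\ref{p:generic} and~\ref{p:bertrand}. Then $\widehat\theta\to\theta_0$ almost surely.\fin
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:estimator}.

\section{Conclusions}\label{s:end}

With finitely many latent market types, the number of firms places no limit on the identification of demand under endogenous entry. The distribution of the residual identifies the demand parameters globally, and two firms then identify the types. Without finite types, the information structure alone does not identify demand, but overlap and thin tails do so in the Bertrand--Nash model.

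Two gaps remain. With a random coefficient on price, we have only the generic result for finite types. We also prove consistency without deriving a limiting distribution, and estimates based on Proposition~\ref{p:tails} would depend on tail observations.

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
\item Aguirregabiria, V., A. Iaria, and S. Sokullu (2026): ``Identification and Estimation of Demand Models with Endogenous Product Entry and Exit,'' arXiv:2308.14196, version dated July 27, 2026.
\item Aguirregabiria, V., and P. Mira (2019): ``Identification of Games of Incomplete Information with Multiple Equilibria and Unobserved Heterogeneity,'' \emph{Quantitative Economics}, 10, 1659--1701.
\item Allman, E., C. Matias, and J. Rhodes (2009): ``Identifiability of Parameters in Latent Structure Models with Many Observed Variables,'' \emph{Annals of Statistics}, 37, 3099--3132.
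\item Berry, S. (1994): ``Estimating Discrete-Choice Models of Product Differentiation,'' \emph{RAND Journal of Economics}, 25, 242--262.
\item Berry, S., J. Levinsohn, and A. Pakes (1995): ``Automobile Prices in Market Equilibrium,'' \emph{Econometrica}, 63, 841--890.
\item Bocci, C., L. Chiantini, and G. Ottaviani (2014): ``Refined Methods for the Identifiability of Tensors,'' \emph{Annali di Matematica Pura ed Applicata}, 193, 1691--1702.
\item Ciliberto, F., C. Murry, and E. Tamer (2021): ``Market Structure and Competition in Airline Markets,'' \emph{Journal of Political Economy}, 129, 2995--3038.
\item D'Haultf{\oe}uille, X., and A. Maurel (2013): ``Another Look at the Identification at Infinity of Sample Selection Models,'' \emph{Econometric Theory}, 29, 213--224.
\item Henry, M., Y. Kitamura, and B. Salani\'e (2014): ``Partial Identification of Finite Mixtures in Econometric Models,'' \emph{Quantitative Economics}, 5, 123--144.
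\item Hu, Y. (2008): ``Identification and Estimation of Nonlinear Models with Misclassification Error Using Instrumental Variables: A General Solution,'' \emph{Journal of Econometrics}, 144, 27--61.
\item Hunt, B., T. Sauer, and J. Yorke (1992): ``Prevalence: A Translation-Invariant `Almost Every' on Infinite-Dimensional Spaces,'' \emph{Bulletin of the American Mathematical Society}, 27, 217--238.
\item Kim, D. (2026): ``Identification and Estimation of Semiparametric Multilayered Sample Selection Models,'' arXiv:2605.25519.
\item Kitamura, Y., and L. Laage (2018): ``Nonparametric Analysis of Finite Mixtures,'' arXiv:1811.02727.
\item Li, S., J. Mazur, Y. Park, J. Roberts, A. Sweeting, and J. Zhang (2022): ``Repositioning and Market Power after Airline Mergers,'' \emph{RAND Journal of Economics}, 53, 166--199.
\item Pr\'ekopa, A. (1973): ``On Logarithmic Concave Measures and Functions,'' \emph{Acta Scientiarum Mathematicarum}, 34, 335--343.
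\item Sauer, T., J. Yorke, and M. Casdagli (1991): ``Embedology,'' \emph{Journal of Statistical Physics}, 65, 579--616.
\item Voorn, W. (1987): ``Characterization of the Logistic and Loglogistic Distributions by Extreme Value Related Stability with Random Sample Size,'' \emph{Journal of Applied Probability}, 24, 838--851.
\end{list}
\normalsize

\appendix
\section{Proofs of Propositions}

The functions $\phi_k$ are bounded and Lipschitz, and they separate finite signed measures on $\R$. Hence measures $\nu_1,\dots,\nu_n$ are linearly independent if and only if some determinant $\det(\int\phi_{k_r}\,d\nu_i)_{r,i\leq n}$ is nonzero. We call these \emph{test determinants}. It follows that linear independence survives small weak perturbations and that linear dependence passes to weak limits. It also follows that a finite-dimensional space of measures is weakly closed, being defined by countably many linear equations, each in finitely many of the integrals $\int\phi_k\,d\nu$.

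\subsection{Proof of Proposition \ref{p:rank}}\label{app:rank}

Each equation defining a finite-dimensional space holds for all the measures $\Pr(z\in C,\ e_j(\theta)\in\cdot\,)$ if and only if it holds for almost every conditional distribution. There are countably many equations, so (a) follows.

The formula in (b) is Bayes' rule under Assumption~\ref{a:entry}. In a structure with parameter $\theta$, the residual $e_j(\theta)$ equals that structure's demand shock. Its distribution given $z$ is therefore a mixture of $L'$ fixed distributions, and (a) applies.\fin

\subsection{Proof of Proposition \ref{p:failure}}\label{app:failure}

The residual is $e_j=\xi_j+\Delta_j(x)$, where $\Delta_j(x)=x_j^{D\prime}(\beta_0-\beta)$. If prices are functions of $x$, add $(\alpha_0-\alpha)p_j$ to $\Delta_j$. Choose units in which $\xi_j$ is standard logistic or standard normal, and let $g$ be its density. Let $\bar\Delta>0$ bound all $|\Delta_j(x)|$. We may take $\bar\Delta$ as small as we like.

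We construct pairs $(\kappa_j,\xi'_j)$, i.i.d.\ across firms and independent of $(x,\omega)$, and scores $P_j(x,\kappa_j)$ such that
\begin{equation}\label{e:match}
\Pr(a_j=1,\ \xi'_j\in dy\mid x)=\overline P_j(x)\,g(y-\Delta_j(x))\,dy .
\end{equation}
With the pricing rule $\mathsf p(x,a,\xi'-\Delta(x),\omega)$, such a structure rationalizes the data. Below we write $\Delta=\Delta_j(x)$. In each case the supremum of $P_j/\overline P_j$ tends to one as $\bar\Delta\to0$, so the scores are probabilities for small $\bar\Delta$.

\emph{Part (a).} For $t\geq0$ and $m\geq1$, let $\varpi_t(m)=e^{-t}(1-e^{-t})^{m-1}$. Summing a geometric series gives
\[
\sum_{m\geq1}\varpi_t(m)\Lambda(y)^m=\Lambda(y-t),
\]
which is the geometric max-stability of the logistic distribution (Voorn, 1987). Let $\kappa_j=m$ with probability $\varpi_{2\bar\Delta}(m)$, and let $\xi'_j$ then have distribution function $\Lambda(y+\bar\Delta)^m$. Set
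\[
P_j(x,m)=\overline P_j(x)\,\frac{\varpi_{\Delta+\bar\Delta}(m)}{\varpi_{2\bar\Delta}(m)}\ \leq\ \overline P_j(x)\,e^{2\bar\Delta}.
\]
The identity gives \eqref{e:match} and shows that $\xi'_j$ has density $g(y-\bar\Delta)$. Since $|(\ln g)'|\leq1$, the probability $\Pr(a_j=1\mid x,\xi'_j)$ lies within a factor $e^{2\bar\Delta}$ of $\overline P_j(x)$. This gives overlap.

\emph{Part (b).} Let $\chi=\bar\Delta^{1/2}$ and $k=(\chi^2-\Delta^2)/(\chi\,\E|\xi_j|)$. Let $\kappa_j=(\iota_j,\xi'_j)$, where $\iota_j=\pm1$ with equal probability and $\xi'_j$ has conditional density $g(y-\iota_j\chi)$. Set
\[
P_j(x,\iota,y)=\overline P_j(x)\,\frac{g(y-\Delta)}{g(y-\iota\chi)}
\Big\{1+\iota\big[\Delta/\chi+k\operatorname{sign}(y-\Delta)\big]\Big\}.
\]
This is positive for small $\bar\Delta$, and averaging over $\iota$ gives \eqref{e:match}. Partition the states by $(\iota_1,\dots,\iota_J)$. Within a class, entry decisions are independent given $x$, and
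\[
\E(\xi'_j\mid x,\ a_j=1,\ \iota_j=\iota)
=\Delta+\frac{\iota k\,\E|\xi_j|}{1+\iota\Delta/\chi}
=\iota\chi=\E(\xi'_j\mid\iota_j=\iota).
\]
So the class-specific scores and means reproduce both the entry distribution and the selection-bias functions.

\emph{Part (c).} Let $\kappa_j=\xi'_j$ have the $N(0,1+\bar\Delta)$ density $g_1$, and set $P_j(x,y)=\overline P_j(x)g(y-\Delta)/g_1(y)$. Then \eqref{e:match} holds, and maximizing over $y$ gives $P_j/\overline P_j\leq(1+\bar\Delta)^{1/2}e^{\bar\Delta/2}$.\fin

\subsection{Proof of Proposition \ref{p:generic}}\label{app:generic}

The dimension count in Step 2 follows the method of Sauer, Yorke, and Casdagli (1991). Fix $j$ and cells $z_1,\dots,z_n\in Z_j$. Let $O$ be the set of $\theta$ for which the values $e_j(\theta,z_i,u)$, $i\leq n$, are distinct for some $u$. This set is relatively open. For a measure $B$ on $\mathcal U$, write $B^{\theta,z}$ for its image under $u\mapsto e_j(\theta,z,u)$. We first prove the following claim.

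\medskip
\noindent\emph{With probability one, the $nL$ measures $F_\ell^{\theta,z_i}$ are linearly independent for every $\theta\in O$.}

\medskip
Let $\widetilde F_\ell$ be the unnormalized measure in \eqref{e:perturb}. For $\psi=(\theta,\rho)\in O\times(\R^{nL}\setminus\{0\})$, put $T_{\psi,\ell}B=\sum_i\rho_{i\ell}B^{\theta,z_i}$. The claim fails exactly when
\begin{equation}\label{e:dep}
\sum_\ell T_{\psi,\ell}\widetilde F_\ell=0\quad\text{for some }\psi.
\end{equation}

\emph{Step 1: Infinitely many independent perturbations.} Fix $\psi^*=(\theta^*,\rho^*)$ and a pair $(i,\ell)$ with $\rho^*_{i\ell}\neq0$. Suppose that the measures $T_{\psi^*,\ell}B_m$, $m\geq1$, span a finite-dimensional space. This space is weakly closed and $e_j$ is continuous in $u$, so it contains the image under $T_{\psi^*,\ell}$ of every point mass.

Choose an open ball in $\mathcal U$ on which the $n$ residuals at $\theta^*$ are distinct. For $u$ in this ball, the image of the point mass at $u$ has an atom at $e_j(\theta^*,z_i,u)$. By Assumption~\ref{a:regular}(a), these locations fill a nondegenerate interval. But all atoms of all members of a finite-dimensional space lie in one countable set, namely the atoms of a basis. The span is therefore infinite dimensional.

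\emph{Step 2: Dimension count.} Let $N=d+nL+1$. By Step 1, there are indices $m_1,\dots,m_N$ and $k_1,\dots,k_N$ such that the matrix
\[
A(\psi)=\Big(\int\phi_{k_r}\,d(T_{\psi,\ell}B_{m_h})\Big)_{r,h\leq N}
\]
is invertible at $\psi^*$. By Assumption~\ref{a:regular}(b), $A$ and $A^{-1}$ are Lipschitz on a compact neighborhood $V$ of $\psi^*$. This neighborhood does not depend on the random weights.

Condition on all weights other than $q^*=(q_{\ell m_1},\dots,q_{\ell m_N})$. If \eqref{e:dep} holds at some $\psi\in V$, then integrating the $\phi_{k_r}$ gives
\[
A(\psi)q^*+A_0(\psi)=0 .
\]
The vector $A_0$ does not involve $q^*$, and it is Lipschitz on $V$ because $\sum_m\epsilon_m\int\Gamma\,dB_m<\infty$. Thus $q^*$ lies in the image of $V\subset\R^{N-1}$ under the Lipschitz map $-A^{-1}A_0$. This image is Lebesgue null in $\R^N$. The event that \eqref{e:dep} holds somewhere in $V$ is closed in the product space of weights, by compactness. By Fubini's theorem it has probability zero. Countably many neighborhoods $V$ cover all values of $\psi$, which proves the claim.

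\emph{Step 3: Conclusion.} With probability one, the claim holds for all $j$, all $n$, and all tuples from a fixed countable dense subset of $Z_j$. This event does not involve the type probabilities or the scores. Taking $n=1$ and $\theta=\theta_0$ gives (b).

For (a), let $n\leq n_j(\theta)$ be finite. By continuity, there are cells $z_1,\dots,z_n$ in the countable subset with $\theta\in O$. The $nL$ measures remain independent when each $z_i$ is replaced by a nearby cell $z'_i$. Since $z_i$ lies in the support of $z$, we can choose $z'_i$ outside any given null set. By Proposition~\ref{p:rank}(b), the distribution of the residual at $z'_i$ is $\sum_\ell\pi_\ell(z'_i)F_\ell^{\theta,z'_i}$. These $n$ distributions are linearly independent, so $R_j(\theta)\geq n$ by Proposition~\ref{p:rank}(a). The statements on identification now follow from Proposition~\ref{p:rank}(b).\fin

\subsection{Proof of Proposition \ref{p:bertrand}}\label{app:bertrand}

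We need two lemmas.

\begin{lemma}\label{l:escape}
Let $G_1,\dots,G_L$ be linearly independent probability measures on $\R$, and let $\nu_1,\dots,\nu_N$ be linearly independent finite signed measures.
\begin{itemize}
\item[a.] Let probability measures $G_{\ell n}$ converge weakly to $G_\ell$, and let $|m_n|\to\infty$. For large $n$, the translates of $G_{1n},\dots,G_{Ln}$ by $m_n$, together with the $\nu_k$, are linearly independent.
\item[b.] The translates of $G_1,\dots,G_L$ by $m$, together with the $\nu_k$, are linearly dependent for only finitely many $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose compactly supported continuous functions $\varphi_1,\dots,\varphi_L$ dual to the $G_\ell$, and $\varphi'_1,\dots,\varphi'_N$ dual to the $\nu_k$. Integrate the $L+N$ measures against $\varphi_\ell(\cdot-m_n)$ and $\varphi'_k$. By tightness the off-diagonal blocks vanish in the limit, so the matrix converges to the identity. This proves (a).

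By (a), the set of $m$ in (b) is bounded. Some test determinant is therefore a nonzero entire function of $m$ that vanishes on this set. Such a function has finitely many zeros in a bounded set.
\end{proof}

Let $\mathcal A$ be the class of real functions on $\R$ that extend holomorphically, with bounded derivative, to some strip $|\operatorname{Im}\zeta|<\rho$. Such an extension has bounded imaginary part, and $\mathcal A$ is closed under linear combination and composition.

\begin{lemma}\label{l:strip}
Let $h$ be holomorphic on a strip around $\R$ and real on $\R$. If $\inf_\R h'>0$ and $|h''(\zeta)|\leq Ch'(\operatorname{Re}\zeta)$ on the strip, then $h^{-1}\in\mathcal A$.
\end{lemma}

\begin{proof}
On $\R$ we have $|(\ln h')'|\leq C$. Hence, for a small fixed $\rho$, every real $t$, and $|\zeta-t|\leq\rho$,
\[
|h'(\zeta)-h'(t)|\leq C\rho e^{C\rho}h'(t)\leq h'(t)/2 .
\]
So $h$ is injective on this disc. By Rouch\'e's theorem, the image contains the open disc of radius $\rho h'(t)/2$ around $h(t)$. The inverse on that disc has derivative at most $2/h'(t)$ in modulus. These local inverses agree on the real line, so they join into one function on a strip.
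\end{proof}

\emph{Step 1: The residual in monopoly markets.} Drop the firm subscript, fix $x^D$, and let $r=\alpha/\alpha_0>0$. Define
\[
S_\sigma(\delta)=\E\Lambda(\delta+x^{D\prime}\Omega_\sigma\upsilon),\qquad
Q_\sigma=\ln\frac{S_\sigma}{1-S_\sigma},\qquad
H(\delta)=\delta+\frac{S_{\sigma_0}(\delta)}{S'_{\sigma_0}(\delta)} .
\]
The function $S_\sigma$ is the distribution function of a sum of independent log-concave variables. Log-concavity is preserved by linear maps, convolution, and integration (Pr\'ekopa, 1973), so $S_\sigma$ is log-concave and $H'\geq1$.

The monopolist's first-order condition is $H(\delta)=v$, where $v=x^{D\prime}\beta_0+\xi+\alpha_0mc$. Write $v=y+v_0$ with $y=\alpha_0\gamma w$, so that $v_0$ does not involve $w$. Substituting $\alpha p=r(\delta-x^{D\prime}\beta_0-\xi)$ into the residual gives
\begin{equation}\label{e:mono}
e(\theta)=r\xi+g(y+v_0)+x^{D\prime}(r\beta_0-\beta),
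\qquad g=Q_\sigma^{-1}\circ Q_{\sigma_0}\circ H^{-1}-rH^{-1}.
\end{equation}
The right side is defined for every real $y$. Let $\mu_{\ell,y}$ be its distribution in type $\ell$.

\emph{Step 2: Properties of $g$.} For $|\operatorname{Im}\zeta|\leq\pi/2$ we have $|1+e^{\pm\zeta}|\geq1$. So $S_\sigma$ is holomorphic inside this strip. Dominated convergence gives, uniformly in the strip,
\begin{align*}
S_\sigma(\delta),\ S'_\sigma(\delta)&=e^{\delta+K_\sigma(x^D)}(1+o(1))&&\text{as }\operatorname{Re}\delta\to-\infty,\\
1-S_\sigma(\delta),\ S'_\sigma(\delta)&=e^{-\delta+K_\sigma(-x^D)}(1+o(1))&&\text{as }\operatorname{Re}\delta\to+\infty .
\end{align*}
By these limits and compactness, $S_\sigma$, $1-S_\sigma$, and $S'_\sigma$ have no zeros on a thin strip. On that strip:
\begin{itemize}
\item $Q_\sigma(\delta)-\delta$ tends to a constant at each end;
\item $H(\delta)-\delta\to1$ at the left end;
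\item $e^{-\delta}H(\delta)\to e^{-K_{\sigma_0}(-x^D)}$ at the right end.
\end{itemize}
Cauchy's estimates on a narrower strip then give $Q'_\sigma\to1$ and $Q''_\sigma\to0$ at both ends, and $H'\to1$ and $H''\to0$ at the left end. At the right end, $e^{-\delta}H'$ and $e^{-\delta}H''$ tend to the same positive constant. Thus $Q_\sigma\in\mathcal A$ for every $\sigma$, and Lemma~\ref{l:strip} applies to $Q_\sigma$ and $H$. Hence $g\in\mathcal A$. The same limits yield, as $v\to+\infty$,
\begin{equation}\label{e:glimit}
g(v)=(1-r)\ln v+K_\sigma(-x^D)-rK_{\sigma_0}(-x^D)+o(1).
\end{equation}

\emph{Step 3: Analytic continuation.} Suppose that $R_1(\theta)<\infty$. Let $\nu_1,\dots,\nu_N$ be a basis of a space given by Proposition~\ref{p:rank}(a). For almost every monopoly cell, a mixture of the $\mu_{\ell,y}$ lies in this space, so that
\begin{equation}\label{e:lindep}
\mu_{1,y},\dots,\mu_{L,y},\nu_1,\dots,\nu_N\ \text{ are linearly dependent.}
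\end{equation}
The set of $(x^D,y)$ satisfying \eqref{e:lindep} is closed, and it has positive Lebesgue measure by Assumption~\ref{a:bertrand}(c). By Fubini's theorem, there is a set $X_0$ of positive measure such that, for each $x^D\in X_0$, \eqref{e:lindep} holds on a set of $y$ of positive measure.

Fix $x^D\in X_0$. The imaginary part of $g$ is bounded on a strip, and each $\phi_k$ is bounded on horizontal strips. So $\int\phi_k\,d\mu_{\ell,y}$ is holomorphic in $y$ on a strip, whatever the distribution of the shocks. Every test determinant for \eqref{e:lindep} is thus analytic and vanishes on a set of positive measure. Hence \eqref{e:lindep} holds for all real $y$.

\emph{Step 4: Conclusion.} Let $G_\ell$ be the distribution of $r\xi$ in type $\ell$. These distributions are linearly independent. Put
\[
h(x^D)=K_\sigma(-x^D)-rK_{\sigma_0}(-x^D)+x^{D\prime}(r\beta_0-\beta).
\]
By \eqref{e:mono} and \eqref{e:glimit}, $\mu_{\ell,y}$ is the translate by $(1-r)\ln y+h(x^D)$ of a distribution that converges weakly to $G_\ell$ as $y\to+\infty$. If $r\neq1$, Lemma~\ref{l:escape}(a) contradicts \eqref{e:lindep}. So $\alpha=\alpha_0$.

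Letting $y\to+\infty$ in \eqref{e:lindep} now shows that the translates of the $G_\ell$ by $h(x^D)$, together with the $\nu_k$, are dependent. By Lemma~\ref{l:escape}(b), $h$ takes finitely many values on $X_0$. It is real analytic, so it is constant. Since $\upsilon$ has mean zero, $\nabla h(0)=\beta_0-\beta$, and therefore $\beta=\beta_0$. Finally, $h(0)=0$ gives $K_\sigma=K_{\sigma_0}$, so $\sigma=\sigma_0$.\fin

\subsection{Proof of Proposition \ref{p:types}}\label{app:types}

Mark the competing structure with primes. Both structures imply the same distribution of $\xi_j$ on the event $a_j=1$. So, for almost every $x$,
\begin{equation}\label{e:margin}
\sum_\ell f_\ell P_{j\ell}(x)G_{j\ell}=\sum_mf'_mP'_{jm}(x)G'_{jm}.
\end{equation}
Condition (b) implies that $P_{j1},\dots,P_{jL}$ are linearly independent for every $j$. Hence each $G_{j\ell}$ lies in the span of the $G'_{jm}$. By condition (a), the competing structure has exactly $L$ types. Moreover, for $j=1,2$, the $G'_{jm}$ are independent and $G_{j\ell}=\sum_mA^j_{m\ell}G'_{jm}$ for an invertible matrix $A^j$. Comparing total masses shows that the columns of $A^j$ sum to one.

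Compare coefficients in \eqref{e:margin} for $j=1,2$, and in the distribution of $\xi_1$ on the event $a_1=a_2=1$. This gives
\begin{gather*}
f'_mP'_{1m}=\sum_\ell A^1_{m\ell}f_\ell P_{1\ell},\qquad
f'_mP'_{2m}=\sum_kA^2_{mk}f_kP_{2k},\\
f'_mP'_{1m}P'_{2m}=\sum_\ell A^1_{m\ell}f_\ell P_{1\ell}P_{2\ell}.
\end{gather*}
The product of the first two expressions equals $f'_m$ times the third. By condition (b), we may equate the coefficients of $P_{1\ell}P_{2k}$:
\[
A^1_{m\ell}A^2_{mk}f_k=f'_mA^1_{m\ell}\mathbf 1\{k=\ell\}.
\]
Row $m$ of $A^1$ has a nonzero entry, say in column $\ell$. Then $A^2_{mk}=(f'_m/f_\ell)\mathbf 1\{k=\ell\}$ for all $k$, which also shows that $\ell$ is unique. So $A^1$ and $A^2$ have one nonzero entry per row, in the same positions. They are invertible with unit column sums, and hence they are the same permutation matrix. After relabeling, $f'_\ell=f_\ell$, and the scores and distributions of firms 1 and 2 agree.

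For $k\geq3$, the distribution of $\xi_1$ on the event $a_1=a_k=1$ determines $f_\ell P_{1\ell}P_{k\ell}$, and thus $P_{k\ell}$. Equation \eqref{e:margin} then determines each $G_{k\ell}$.\fin

\subsection{Proof of Proposition \ref{p:tails}}\label{app:tails}

Suppose that a structure with parameter $\theta\neq\theta_0$, overlap, and thin tails rationalizes the data. We work in the configuration $a^*$, and all maxima are over its active firms. Under the true structure, put
\[
v_j(x,u)=x_j^{D\prime}\beta_0+\xi_j+\alpha_0mc_j,\qquad
\bar e(x,u)=\max_je_j(\theta,(x,a^*),u).
\]

\emph{Step 1: Small shares.} Fix $x$. For any $\sigma$, the total inside share is at least $\E\Lambda(\delta_j+x_j^{D\prime}\Omega_\sigma\upsilon)$, and $s_j\leq e^{\delta_j+K_\sigma(x_j^D)}$. So $s\to0$ if and only if $\max_j\delta_j\to-\infty$. In that limit, dominated convergence gives
\[
\ln s_j=\delta_j+K_\sigma(x_j^D)+o(1),\qquad \partial s_j/\partial\delta_j=s_j(1+o(1)).
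\]
The first-order conditions read $\delta_j=v_j-s_j/(\partial s_j/\partial\delta_j)$, which implies $\delta_j\leq v_j$. Therefore $s\to0$ if and only if $\max_jv_j\to-\infty$, whichever equilibrium is played. In that limit $p_j=mc_j-1/\alpha_0+o(1)$, and
\begin{equation}\label{e:tail}
e_j(\theta)=\xi_j+(\alpha_0-\alpha)(\omega_j-1/\alpha_0)+h_j(x)+o(1)
\end{equation}
uniformly in $u$, where
\[
h_j(x)=K_{\sigma_0}(x_j^D)-K_\sigma(x_j^D)+x_j^{D\prime}(\beta_0-\beta)
+(\alpha_0-\alpha)[c_j(x_j^D)+\gamma_jw_j].
\]

\emph{Step 2: A uniform shift.} Each $h_j$ is a continuous function of $(x_j^D,w_j)$, and it is nonconstant on the box. If $\alpha\neq\alpha_0$, this follows from $\gamma_j\neq0$. If $\alpha=\alpha_0$, then $h_j$ is analytic, and constancy would give $\beta=\beta_0$ and $\sigma=\sigma_0$ as at the end of Appendix~\ref{app:bertrand}. The firms' arguments can be chosen separately within the box. Hence there are $\epsilon>0$ and states $x,x'$, outside any given null set, with $h_j(x')\leq h_j(x)-2\epsilon$ for all active $j$.

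Consider any sequence of shocks along which $\bar e(x,u)\to-\infty$. Prices are nonnegative and $\alpha<0$, so the mean utilities $\alpha p_j+x_j^{D\prime}\beta+e_j(\theta)$ tend to $-\infty$. Then $s\to0$ at $x$, and $\max_jv_j(x,u)\to-\infty$ by Step 1. The same holds at $x'$, because $v_j(x',u)-v_j(x,u)$ does not depend on $u$. So \eqref{e:tail} applies at both states. It follows that, for some $t_0$,
\begin{equation}\label{e:shift}
\bar e(x,u)\leq t\leq t_0\quad\Longrightarrow\quad\bar e(x',u)\leq t-\epsilon .
\end{equation}

\emph{Step 3: Comparison of tails.} Let $G$ be the distribution function of $\max_j\xi'_j$ in the competing structure. Consider the observed probability
\[
\Pr\big(a=a^*,\ \max_je_j(\theta)\leq t\ \big|\ x\big).
\]
By overlap in the competing structure, it lies between a positive multiple of $G(t)$ and $G(t)$. By overlap in the true structure, the same holds with $\Pr(\bar e(x,u)\leq t)$ in place of $G(t)$. The multiples do not depend on $t$, and the same statements hold at $x'$. Combining them with \eqref{e:shift} gives a constant $C$ such that
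\[
G(t)\leq C\,G(t-\epsilon)\qquad\text{for all }t\leq t_0 .
\]
The support condition and \eqref{e:tail} give $\Pr(\bar e(x,u)\leq t_0)>0$, so $G(t_0)>0$. Iterating, $G(t_0-n\epsilon)\geq C^{-n}G(t_0)$ for all $n$. But thin tails and Markov's inequality imply that $G(t_0-n\epsilon)$ decays faster than every geometric sequence. This is a contradiction.\fin

\subsection{Proof of Proposition \ref{p:estimator}}\label{app:estimator}

The sets $C_i$ approximate every Borel set in measure, and finite-dimensional spaces of measures are closed. Since the $\phi_k$ separate measures, the rank of $M_j(\theta)$ equals $R_j(\theta)$. The population criterion therefore vanishes at $\theta_0$, by Proposition~\ref{p:rank}, and nowhere else.

Each entry of $\widehat M_j(\theta)$ is an average of bounded functions that are continuous on the compact set $\Theta$. It thus converges uniformly, almost surely, to a continuous limit. The weights $2^{-i-k}$ extend this convergence and continuity to the Hilbert--Schmidt norm. Singular values are Lipschitz in that norm, so the sample criterion converges uniformly to a continuous function whose unique minimizer is $\theta_0$. Hence $\widehat\theta\to\theta_0$ almost surely.\fin

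\end{document}
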